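\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dto}{\xrightarrow{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hs}{\hat\sigma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ath}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title[Inference for Ising Models in All Three Phases]{Ising Models on Inhomogeneous Random Graphs: Likelihood Inference in All Three Phases, Down to Bounded Degree}
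\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the limiting distribution of the maximum likelihood (ML) estimate of the inverse temperature, and the limit of experiments, for Ising models on inhomogeneous random graphs with $N$ vertices and edge density $\theta_N\gtrsim 1/N$. Mukherjee, Bhowal, Chatterjee, and Bhattacharya treated the subcritical phase for $\theta_N\gtrsim N^{-2/3}$. We remove this sparsity condition and, for irreducible graphons, also treat the critical window and every supercritical temperature. The supercritical model is locally asymptotically normal at rate $\sqrt N$, with an explicit Fisher information. The critical limit is non-Gaussian, and for bounded degrees it depends on a random parameter contributed by the graph. In the subcritical phase, we show that the one-step estimate of those authors is efficient exactly when $\theta_N\gg N^{-4/5}$, and we give a closed-form estimate that remains efficient down to bounded degrees. The main technical result is the convergence of the specific heat at every supercritical temperature.
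\end{abstract}

\maketitle

\section{Introduction}

The Ising model is the basic exponential family for binary observations that interact along a network. Given a graph $G_N$ on $[N]=\{1,\dots,N\}$ with adjacency matrix $A$, and a scale $d_N>0$, it assigns to $\sigma\in\{-1,1\}^N$ the probability
\begin{equation}\label{eq:model}
\P_\beta(\sigma\mid G_N)=\frac{e^{-\beta H_N(\sigma)}}{2^NZ_N(\beta)},\qquad H_N=-\frac{S_N}{d_N},\qquad S_N(\sigma)=\sum_{i<j}A_{ij}\sigma_i\sigma_j .
\end{equation}
One observes $G_N$ and a single configuration $\sigma$, and wishes to estimate $\beta>0$. Rates of estimation are known in considerable generality \cite{Cha,BM}. Limit laws for the maximum likelihood (ML) estimate are much scarcer. They were obtained for the complete graph in \cite{CG} and for dense regular graphs in \cite{XM}.

Recently, Mukherjee, Bhowal, Chatterjee, and Bhattacharya \cite{MBCB} developed a sharp inferential theory on inhomogeneous random graphs. It requires $\beta$ to be subcritical and the average degree to be at least of order $N^{1/3}$. They expect their limit theorem for $H_N$ to hold whenever the average degree diverges, and they point to bounded degrees as a direction for further work \cite[Section 5.2]{MBCB}. In this paper we lift both the restriction on the degree and the restriction to the subcritical phase.

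\subsection{Ising Models on Inhomogeneous Random Graphs}

A graphon is a symmetric measurable map $W:[0,1]^2\to[0,1]$.

\begin{defn}
Let $\theta_N\in(0,1]$, and let $(W_{ij})$ be a symmetric $N\times N$ array with entries in $[0,1]$ and zero diagonal, identified with a step graphon $W_N$. The graph $G_N$ contains each edge $ij$ independently with probability $p_{ij}=\theta_NW_{ij}$. In \eqref{eq:model} we take $d_N=N\theta_N$.
\end{defn}

We assume that $W_N$ converges in $L^1$ to a graphon $W$. This includes the model of \cite{MBCB}, where $W_{ij}=W(i/N,j/N)$ and $W$ is Riemann integrable. That model also has loops, but loops do not affect the likelihood.

\subsection{Summary of Results}

Throughout, $d_N\to d\in(0,\infty]$.

\begin{itemize}
\item \textit{Asymptotic Distribution of the ML Estimate}: Theorem \ref{thm:mle} gives the limit law in each phase. It is Gaussian on the scale $\sqrt{\theta_N}$ in the sparse subcritical phase, and Gaussian on the scale $N^{-1/2}$ in the whole supercritical phase. Non-Gaussian laws describe the critical window and its crossover to the subcritical phase.

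\item \textit{Efficient Inference}: Theorem \ref{thm:simple} gives a closed-form efficient estimate in the subcritical phase. It also shows that the one-step estimate of \cite{MBCB} is efficient if and only if $\theta_N\gg N^{-4/5}$.

\item \textit{Limit of Experiments}: Theorem \ref{thm:exp} identifies the limiting experiment in each phase, and shows that the ML estimate is locally asymptotically minimax in the two Gaussian phases.

\item \textit{Fluctuations of the Hamiltonian}: Theorem \ref{thm:H} proves the Gaussian fluctuations anticipated in \cite{MBCB} for all diverging degrees. The centering used there has to be corrected when $\theta_N\lesssim N^{-4/5}$ (Remark \ref{rem:center}).
\end{itemize}

All of these follow from Theorem \ref{thm:Z} on the partition function. We do not treat reducible graphons at or above criticality, or sequences that approach the critical point from above at a distance much larger than $N^{-1/2}$.

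\subsection{Related Work}

Besides \cite{MBCB}, the closest statistical work is that of Xu and Mukherjee \cite{XM}, who treat the critical and supercritical phases on graphs that are both dense and regular. Our formulas reduce to theirs when $d=\infty$ and $W\equiv1$. Deb \cite{Deb} proves limit theorems for pseudolikelihood estimates. The papers \cite{BCM} and \cite{BhM} continue \cite{MBCB} in other directions, namely linear statistics of the spins and the free energy without loops.

For bounded degrees, the limiting free energy and the local structure of the two pure phases are studied in \cite{DM,MMS,BD}. The quenched central limit theorems for the magnetization in \cite{GGHP} concern the uniqueness regime, and the low temperature theorem in \cite{KLS} assumes $N\theta_N^3\to\infty$. Dynamics within a phase on random regular graphs are studied in \cite{PaS,LS}. The fluctuations of $\log Z_N$ on Erd\H os--R\'enyi graphs of bounded average degree are found in \cite{CO}. Likelihood inference needs different information, namely the second order behavior of $\log Z_N$ in $\beta$ for a typical fixed graph.

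Prodromidis and Sly \cite{PS} found the limit laws of the magnetization and the free energy on $G(N,d/N)$ at the critical temperature. The discovery that path counts produce a random quadratic term in the limiting density is theirs. Theorem \ref{thm:Z} (2) extends their free energy limit to graphons and to all degrees, jointly across the window. Our proof uses orthogonal expansions in the spirit of Janson \cite{Jan}. In the supercritical phase we combine the classical sum and difference variables for two replicas \cite{Leb}, Fisher's self-avoiding path bound \cite{Fis}, and the cavity method.

\subsection{Asymptotic Notations}

We write $a_N\ll b_N$ if $a_N/b_N\to0$, and $a_N\lesssim b_N$ if $a_N=O(b_N)$. Constants $c,C>0$ do not depend on $N$ and may change between lines. Vectors in $\R^N$ are identified with step functions, $(f,g)=\int_0^1fg$, and $|\cdot|$ is the Euclidean norm. A graphon also denotes its integral operator. Given the graph, $\mu$ is the Gibbs measure, and $\la\cdot\ra$ is the average over independent samples $\sigma,\sigma^1,\sigma^2$ from $\mu$. For a set of vertices $B$, in particular an edge, $\sigma_B=\prod_{i\in B}\sigma_i$.

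\section{Estimation and Inference}\label{sec:est}

\subsection{Preliminaries}

The following is assumed in all results.

\begin{assumption}\label{ass}
$\|W_N-W\|_1\to0$, $w:=\int_{[0,1]^2} W>0$, and $d_N\to d\in(0,\infty]$.
\end{assumption}

If instead $d_N\to0$, then $G_N$ is a forest with high probability and the model is binomial.

We call $W$ \emph{irreducible} if $\int_{B\times B^c}W>0$ whenever $B$ has measure in $(0,1)$. Let $\lambda$ and $\lambda_N$ be the operator norms of $W$ and $W_N$, let $e_N$ be the number of edges of $G_N$, and put
\[
t_N(\beta)=\tanh(\beta/d_N),\qquad \kappa_N(\beta)=d_Nt_N(\beta)\lambda_N .
\]
The critical point is $\beta_c=1/\lambda$ if $d=\infty$, $\beta_c=d\ath(1/(d\lambda))$ if $1/\lambda<d<\infty$, and $\beta_c=\infty$ otherwise. If $\beta_c<\infty$, the solution $\beta_{c,N}$ of $\kappa_N=1$ tends to $\beta_c$. For a given $\beta$ we write
\[
t=\tanh(\beta/d)\quad(t=0\text{ if }d=\infty),\qquad I_0=\tfrac12(1-t^2)w .
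\]

\subsubsection*{Supercritical quantities}
If $d=\infty$, let $x\mapsto m_x$ be the largest solution of $m=\tanh(\beta Wm)$. If $d<\infty$, take a random tree with root $o$ of type $x$, in which the types of the children of a vertex of type $y$ form a Poisson process with intensity $d\,W(y,\cdot)$. Let $(\zeta_v)$ be the largest solution of
\begin{equation}\label{eq:rec}
\zeta_v=\sum_{v'\text{ child of }v}f(\zeta_{v'}),\qquad f(z)=\ath(t\tanh z),
\end{equation}
and put $m_x=\tanh\zeta_o$. This random variable is the root magnetization under plus boundary conditions. In both cases, with $m_x$ and $m_y$ independent, define
\[
U(\beta)=\frac12\int_{[0,1]^2}W(x,y)\,\E\left[\frac{t+m_xm_y}{1+tm_xm_y}\right]\dd x\dd y .
\]
We will show that for irreducible $W$ the derivative $U'$ exists, and is continuous and positive, on $(\beta_c,\infty)$. For $d=\infty$, with $D$ denoting multiplication by $1-m^2$,
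\begin{equation}\label{eq:Iinf}
U'(\beta)=\big(Wm,(D^{-1}-\beta W)^{-1}Wm\big).
\end{equation}

\subsubsection*{Critical quantities}
Let $W$ be irreducible and $\beta=\beta_c<\infty$, so that $t=1/(d\lambda)$. The eigenvalue $\lambda$ is simple. Let $\varphi>0$ be its eigenfunction with $\|\varphi\|_2=1$, and put
\[
a=\lambda(1-t^2),\qquad v_W=\frac12\sum_{\ell\ge1}\Big(\frac t\lambda\Big)^\ell(\varphi^2,W^\ell\varphi^2),\qquad \xi\sim\cN(0,v_W).
\]
Thus $\xi=0$ when $d=\infty$. For $\varrho\ge0$ define
\[
\Xi_h(x)=\exp\Big\{\Big(\frac{ah}2+\varrho\xi\Big)x^2-\varrho^2\Big(\frac{\|\varphi\|_4^4}{12}+\frac{v_W}2\Big)x^4\Big\}.
\]

Each regime below has a center $\beta_N$, a scale $\ep_N$, an interval $\cH$ of local parameters, a convex function $\Psi$ on $\cH$, and limit variables $V_h$.

\begin{defn}\label{def:reg}\
\begin{enumerate}
\item (Subcritical regime) $\theta_N\to0$, $\beta_N\to\beta\in(0,\infty)$, and $(1-\kappa_N(\beta_N))/\sqrt{\theta_N}\to+\infty$. Here $\ep_N=\sqrt{\theta_N}$ and $I=I_0$.
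\item (Critical regime) $W$ is irreducible, $\beta_c<\infty$, and $\beta_N=\beta_{c,N}$. The scale $\ep_N\to0$ is any positive sequence with
\[
1/(\sqrt N\ep_N)\to\varrho\in[0,\infty),\qquad \ep_N^2/\theta_N\to\varsigma\in[0,\infty).
\]
Here $\cH=\R$ if $\varrho>0$ and $\cH=(-\infty,0)$ if $\varrho=0$, and
\[
\Psi(h)=\frac{\varsigma I_0h^2}2+\log\int_\R\Xi_h(x)\dd x,\qquad V_h=\varsigma I_0h+\sqrt{\varsigma I_0}\,Z+\frac a2X_h^2 .
\]
Given $\xi$, the variable $X_h$ has density proportional to $\Xi_h$. The variable $Z\sim\cN(0,1)$ is independent of $(\xi,X_h)$.
\item (Supercritical regime) $W$ is irreducible and $\beta_N\to\beta\in(\beta_c,\infty)$. Here $\ep_N=N^{-1/2}$ and $I=U'(\beta)$.
\end{enumerate}
In (1) and (3), $\cH=\R$, $\Psi(h)=Ih^2/2$, and $V_h\sim\cN(Ih,I)$.
\end{defn}

The critical window proper is $\ep_N=N^{-1/2}$, for which $\varrho=1$ and $\varsigma=1/d$.

\subsection{Asymptotic Distribution of the Maximum Likelihood Estimate}

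Let $\psi_N=\log Z_N$. The ML estimate $\hat\beta_N$ is the unique positive solution of $\psi_N'(\beta)=-H_N(\sigma)$. If there is no such solution, it is defined arbitrarily.

\begin{thm}\label{thm:mle}
In each regime of Definition \ref{def:reg}, if $h_N\to h\in\cH$, then under $\P_{\beta_N+h_N\ep_N}$,
\[
\frac{\hat\beta_N-\beta_N}{\ep_N}\dto(\Psi')^{-1}(V_h).
\]
In particular, the following hold under $\P_\beta$ for fixed $\beta$.
\begin{enumerate}
\item If $0<\beta<\beta_c$ and $\theta_N\to0$, then
\[
\frac{\hat\beta_N-\beta}{\sqrt{\theta_N}}\dto\cN\Big(0,\frac{2\cosh^2(\beta/d)}{w}\Big).
\]
\item If $\beta>\beta_c$ and $W$ is irreducible, then $\sqrt N(\hat\beta_N-\beta)\dto\cN(0,1/U'(\beta))$.
\end{enumerate}
\end{thm}

The proof is given in Appendix \ref{app:stat}. For $\beta<\beta_c$ and $\theta_N\to\theta>0$, consistent estimation is impossible \cite{BM}, and the ML estimate is studied in \cite{MBCB}.

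\begin{remark}
There is no gap between the first two regimes. Let $W$ be irreducible, and let the true parameter tend to $\beta_c$ while staying below $\beta_{c,N}+O(N^{-1/2})$. Then every subsequence has a further subsequence covered by regime (1) or (2).
\end{remark}

\begin{example}[Erd\H os--R\'enyi model]
Let $W_{ij}=1$ for $i\ne j$, and $d_N\to\infty$. For $\beta>1$, \eqref{eq:Iinf} gives $U'(\beta)=m^2(1-m^2)/(1-\beta(1-m^2))$, however slowly the degree grows. At $\beta=1$, both $1-\kappa_N(1)$ and $\beta_{c,N}-1$ are asymptotic to $1/(3d_N^2)+1/N$. Hence, under $\P_1$:
\begin{itemize}
\item if $d_N\ll N^{1/5}$, then $(\hat\beta_N-1)/\sqrt{\theta_N}\dto\cN(0,2)$;
\item if $N^{1/5}\ll d_N\ll N^{1/4}$, then $3d_N^2(\hat\beta_N-1)\dto1-Z^{-2}$;
\item if $d_N\gg N^{1/4}$, then $\sqrt N(\hat\beta_N-1)$ has the same limit as on the complete graph.
\end{itemize}
\end{example}

\subsection{A Closed-Form Efficient Estimate}

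Consider
\[
\tilde\beta_N=d_N\,\frac{S_N}{e_N}\qquad\text{and}\qquad\check\beta_N=d_N\ath\Big(\frac{S_N}{e_N}\Big).
\]
The first is the one-step estimate of \cite[Section 2.3]{MBCB}. Including loops would change it by only $O_P(\theta_N)$.

\begin{thm}\label{thm:simple}
In the subcritical regime the following hold.
\begin{enumerate}
\item Under $\P_{\beta_N+h\ep_N}$, $\check\beta_N-\hat\beta_N=o_P(\sqrt{\theta_N})$. With $z_{\alpha/2}$ the upper $\alpha/2$ normal quantile, the interval
\[
\check\beta_N\pm z_{\alpha/2}\,d_N\cosh(\check\beta_N/d_N)/\sqrt{e_N}
\]
has asymptotic coverage $1-\alpha$.
\item If $\beta_N=\beta$ and $N^{4/5}\theta_N\to c\in[0,\infty]$, then under $\P_\beta$,
\[
\frac{\tilde\beta_N-\beta}{\sqrt{\theta_N}}\dto\cN\Big(-\frac{\beta^3}{3c^{5/2}},\frac2w\Big).
\]
For $c=0$ this means divergence to $-\infty$ in probability.
\end{enumerate}
\end{thm}

The proof is given in Appendix \ref{app:stat}. Part (2) shows that an interval of length $O_P(\sqrt{\theta_N})$ around $\tilde\beta_N$ has vanishing coverage when $\theta_N\ll N^{-4/5}$.

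\section{Limit of Experiments and Local Asymptotic Minimaxity}\label{sec:exp}

Experiments converge if their likelihood ratio processes converge in finite-dimensional distributions under each parameter value \cite[Chapter 9]{vdV}. Here $\P_\beta$ is the joint law of $(G_N,\sigma)$.

\begin{thm}\label{thm:exp}
In the critical regime, $\{\P_{\beta_N+h\ep_N}\}_{h\in\cH}$ converges to the experiment of observing $(\xi,V_h)$. In the other two regimes it converges to $\{\cN(h,1/I)\}_{h\in\R}$. In these two regimes, for all estimates $\bar\beta_N$ and every continuous nondecreasing loss $\ell\ge0$,
\[
\sup_{J\subset\R\text{ finite}}\ \liminf_{N\to\infty}\ \max_{h\in J}\ \E_{\beta_N+h\ep_N}\,\ell\Big(\Big|\frac{\bar\beta_N-\beta_N}{\ep_N}-h\Big|\Big)\ge\E\,\ell\big(|Z|/\sqrt I\big).
\]
For bounded $\ell$, equality is attained by $\hat\beta_N$, and in the subcritical regime also by $\check\beta_N$.
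\end{thm}

The proof is given in Appendix \ref{app:stat}.

\section{Fluctuations of the Hamiltonian and the Partition Function}

\subsection{Fluctuations of the Hamiltonian}

Let $c_N=e_Nt_N(\beta_N)/d_N$ in the subcritical and critical regimes, and $c_N=\psi_N'(\beta_N)$ in the supercritical regime.

\begin{thm}\label{thm:H}
In each regime, if $h_N\to h\in\cH$, then under $\P_{\beta_N+h_N\ep_N}$,
\[
T_N:=\ep_N(-H_N(\sigma)-c_N)\dto V_h .
\]
\end{thm}

The proof is given in Appendix \ref{app:stat}.

\begin{remark}\label{rem:center}
Let $d=\infty$, $\theta_N\to0$ and $\beta<1/\lambda$. Since $\Var(\sqrt{\theta_N}c_N)\le t_N(\beta)^2\to0$, we obtain
\[
\sqrt{\theta_N}\Big(H_N(\sigma)+\frac{d_N\tanh(\beta/d_N)}{2N^2\theta_N}\sum_{i,j}W_{ij}\Big)\dto\cN(0,w/2).
\]
The statement in \cite[Section 5.1]{MBCB} has $\beta$ in place of $d_N\tanh(\beta/d_N)$. The difference is asymptotic to $\beta^3/(3d_N^2)$, so that statement holds if and only if $\theta_N\gg N^{-4/5}$.
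\end{remark}

\subsection{Fluctuations of the Partition Function}

Put $\tilde Z_N(\beta)=Z_N(\beta)\cosh(\beta/d_N)^{-e_N}$.

\begin{thm}\label{thm:Z}\
\begin{enumerate}
\item If $\kappa_N(\beta)<1$, then $(\log\tilde Z_N)'(\beta)$ is nonnegative and has mean at most $\beta/(2-2\kappa_N(\beta))$.
\item In the critical regime there are constants $q_N$, bounded away from $0$ and $\infty$, and a random variable $\mathcal W>0$ independent of $\xi$, such that jointly for finitely many $h\in\cH$,
\[
q_N^{-1}\sqrt{\ep_N}\,\tilde Z_N(\beta_{c,N}+h\ep_N)\dto\mathcal W\int_\R\Xi_h(x)\dd x .
\]
\item If $W$ is irreducible, then $U$ is $C^1$ with $U'>0$ on $(\beta_c,\infty)$. Whenever $\beta_N\to\beta\in(\beta_c,\infty)$,
\[
\E\,\big|\psi_N''(\beta_N)/N-U'(\beta)\big|\to0 .
\]
\end{enumerate}
\end{thm}

The three parts are proved in Appendices \ref{app:sub}, \ref{app:crit} and \ref{app:sup}, using standard tools collected in Appendix \ref{app:tools}. Part (3) is the hardest. We take two samples from the same pure phase, and express $\psi_N''$ through an Ising model with doubled coupling on the set where they disagree. The key point, Lemma \ref{lem:decay}, is that this auxiliary model is subcritical for every $\beta>\beta_c$.

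\appendix

\section{Proof of Theorem \ref{thm:Z} (1)}\label{app:sub}

Write $t_N=t_N(\beta)$. For an edge $e$ of $G_N$, let $c_e\ge0$ be the mean of $\sigma_e$ in $G_N-e$. Then $\la\sigma_e\ra=(t_N+c_e)/(1+t_Nc_e)\in[t_N,t_N+c_e]$. By Lemma \ref{lem:paths} with $L=N$,
\[
0\le d_N(\log\tilde Z_N)'=\sum_{e\in G_N}(\la\sigma_e\ra-t_N)\le\sum_{k\ge3}k\,t_N^{k-1}\,\#\{k\text{-cycles in }G_N\}.
\]
The expected number of $k$-cycles is at most $d_N^k\tr(W_N^k)/(2k)$, and $\tr(W_N^k)\le\lambda_N^{k-2}\|W_N\|_2^2\le\lambda_N^{k-2}$. Therefore
\[
\E(\log\tilde Z_N)'\le\frac{d_Nt_N}2\sum_{k\ge3}\kappa_N(\beta)^{k-2}.
\]
The claim follows since $d_Nt_N\le\beta$. \qed

\section{Proof of Theorem \ref{thm:Z} (2)}\label{app:crit}

Fix $h\in\cH$ and evaluate $t_N$ and $\kappa=\kappa_N$ at $\beta_{c,N}+h\ep_N$. Then $t_N\to t<1$ and $\kappa=1+(ah+o(1))\ep_N$. Let $M$ be the matrix $(W_{ij}/N)$, and let $\varphi_N=(\varphi_i)$ be its nonnegative top eigenvector with $|\varphi_N|^2=N$. Then $\varphi_i\le1/\lambda_N$. Since $\lambda$ is simple and $W_N\to W$ in $L^2$, we have $\varphi_N\to\varphi$ in $L^2$. For the same reason, the matrix
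\[
Q=d_Nt_N(M-\lambda_N\varphi_N\varphi_N^\top/N)
\]
has largest eigenvalue bounded away from $1$ from below. Its entries are $O(1/N)$, and $Q\varphi_N=0$.

Let $E_y$ denote expectation over independent signs with means $\tanh(y\varphi_i)$. Products over $e$ run over all pairs of vertices, and $\bar A_e=A_e-p_e$.

\subsection{Reduction to a One-Dimensional Integral}

We have
\[
\tilde Z_N=E_0\prod_e(1+t_NA_e\sigma_e)=E_0\Big[\Lambda'_\sigma\prod_e(1+t_Np_e\sigma_e)\Big],\qquad \Lambda'_\sigma=\prod_e\Big(1+\frac{t_N\sigma_e\bar A_e}{1+t_Np_e\sigma_e}\Big).
\]
Since $t_Np_e=O(1/N)$, uniformly in $\sigma$,
\[
\prod_e(1+t_Np_e\sigma_e)=(1+o(1))\,e^{-\|W\|_2^2/(4\lambda^2)}\,e^{d_Nt_N\sigma^\top M\sigma/2}.
\]
Put $\Lambda_\sigma=\prod_e(1+t_N\sigma_e\bar A_e)$. Both $\Lambda_\sigma$ and $\Lambda_\sigma'$ are densities of product measures with respect to the law of $G_N$. Their squared Hellinger distance is at most $C\sum_et_N^4p_e^3=O(1/N)$, so $\max_\sigma\E|\Lambda_\sigma-\Lambda'_\sigma|\to0$. Up to a constant factor and an error $o(\E Z^*)$ in $L^1$, we may thus replace $\tilde Z_N$ by
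\begin{equation}\label{eq:HS}
Z^*=E_0\big[e^{d_Nt_N\sigma^\top M\sigma/2}\Lambda_\sigma\big]=\sqrt{\frac N{2\pi\kappa}}\int_\R e^{-Ny^2/(2\kappa)}\prod_i\cosh(y\varphi_i)\;E_y[q\Lambda_\sigma]\dd y .
\end{equation}
Here $q=e^{\sigma^\top Q\sigma/2}$, and we wrote $\exp\{\kappa(\varphi_N^\top\sigma)^2/(2N)\}$ as a Gaussian integral.

We truncate the integral using $\E\Lambda_\sigma=1$. Fix a small $y_0>0$. The part $|y|\ge y_0$ has mean
\[
E_0\Big[e^{d_Nt_N\sigma^\top M\sigma/2}\,\P\big(|\kappa(\varphi_N,\sigma)+\sqrt{\kappa/N}Z|\ge y_0\ \big|\ \sigma\big)\Big].
\]
This is at most $e^{-cN}$ by (F4), because $\mathcal F_{1/\lambda}(u)<0$ for $u\ne0$.

For $|y|\le y_0$, write $\sigma=\bar\sigma+y\varphi_N+r$, where $\bar\sigma$ is centered under $E_y$ and $|r|^2\le CNy^6$. Since $Q\varphi_N=0$, Lemma \ref{lem:quad} gives, for some $\delta>0$,
\begin{equation}\label{eq:UI}
E_y\,q^{1+\delta}\le Ce^{CNy^6}.
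\end{equation}
Also $\sum_i\log\cosh(y\varphi_i)\le Ny^2/2-cNy^4$. Substitute $y=x/\sqrt{N\ep_N}$. If $y_0$ is small enough, the mean of the integrand in \eqref{eq:HS} is at most
\[
C\exp\{(ah+o(1))x^2/2-cx^4/(N\ep_N^2)\}.
\]
Since $h\in\cH$, it follows that $\sqrt{\ep_N}\,\E Z^*=O(1)$, and that the part $|x|>K$ of this quantity is uniformly small for large $K$.

From now on $|x|\le K$, so that $y=O(N^{-1/4})$, and all estimates are uniform in $x$. Taylor expansion gives
\begin{equation}\label{eq:det}
e^{-Ny^2/(2\kappa)}\prod_i\cosh(y\varphi_i)\to\exp\{ahx^2/2-\varrho^2\|\varphi\|_4^4x^4/12\}.
\end{equation}
Couple $\sigma$ coordinatewise with uniform signs $\sigma^0$, so that $\bar\sigma_i-\sigma_i^0$ is centered with variance $O(|y|)$. Since $|r|\to0$ and $Q$ has entries $O(1/N)$, the difference $\sigma^\top Q\sigma-(\sigma^0)^\top Q\sigma^0$ tends to zero in $L^2$. Both forms are tight, and changing $h$ multiplies $Q$ by $1+o(1)$. By \eqref{eq:UI},
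\begin{equation}\label{eq:qN}
E_y\,q=q_N^*+o(1),
\end{equation}
where $q_N^*$ is the value of $E_0\,q$ at $h=0$. It is bounded above by \eqref{eq:UI}, and below by Jensen's inequality.

\subsection{Orthogonal Expansion}

By \eqref{eq:UI}, replacing $q$ by $q'=q\wedge K'$ changes $E_y[q\Lambda_\sigma]$ by $O(K'^{-\delta})$ in $L^1$. For an edge set $F$, let $\partial F$ be its set of vertices of odd degree, and put $\bar A_F=\prod_{e\in F}\bar A_e$. Then
\begin{equation}\label{eq:chaos}
E_y[q'\Lambda_\sigma]=\sum_Ft_N^{|F|}E_y[q'\sigma_{\partial F}]\,\bar A_F
\end{equation}
is an orthogonal expansion. With $\sigma'$ an independent copy of $\sigma$,
\[
\sum_Ft_N^{3|F|/2}E_y[q'\sigma_{\partial F}]^2\prod_{e\in F}p_e=E_y\Big[q'(\sigma)q'(\sigma')\prod_e(1+t_N^{3/2}p_e\sigma_e\sigma'_e)\Big]\le CK'^2.
\]
The last step uses $1+z\le e^z$ and Lemma \ref{lem:quad} for the signs $\sigma_i\sigma_i'$. Their means are $O(N^{-1/2})$, and the relevant top eigenvalue is $\kappa\sqrt{t_N}\to\sqrt t<1$. Hence the terms of \eqref{eq:chaos} with $|F|\ge R$ have total second moment at most $CK'^2t_N^{R/2}$.

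If $d=\infty$, then $t_N\to0$ and only $F=\emptyset$ survives. The theorem then follows from \eqref{eq:det} and \eqref{eq:qN}, with $\mathcal W=1$.

Let $d<\infty$. Fix an isomorphism type of $F$ with $n$ vertices, $l$ edges and $k$ odd vertices. For $|B|=k$, expand $\sigma_B$ in the centered spins. Bessel's inequality gives $\sum_{B'}E_y[q'\bar\sigma_{B'}]^2\le K'^2$, and the spins have means $O(N^{-1/4})$. Therefore the mean square, over all $k$-sets $B$, of $E_y[q'\sigma_B]-E_y[q']E_y[\sigma_B]$ is at most
\[
C\sum_{j=1}^kN^{-j}N^{-(k-j)/2}=o(N^{-k/2}).
\]
Moreover $E_y[\sigma_B]^2=O(N^{-k/2})$. The type thus has second moment $O(N^{n-l-k/2})$ in \eqref{eq:chaos}. Inspecting components shows that $n-l-k/2\le0$, with equality only if every component is a path or a cycle.

For such a type $\Gamma$, with $|\Gamma|$ edges and $j(\Gamma)$ path components, put
\[
Y_\Gamma=N^{-j(\Gamma)/2}\sum_{F\cong\Gamma}\bar A_F\prod_{i\in\partial F}\varphi_i,\qquad L_{N,R}(x)=\sum_{|\Gamma|<R}t^{|\Gamma|}(\varrho x^2)^{j(\Gamma)}Y_\Gamma .
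\]
Since $\sqrt Ny^2\to\varrho x^2$, the terms of \eqref{eq:chaos} with $|F|<R$ add up to $E_y[q']L_{N,R}(x)+o_{L^2}(1)$. The same estimates with $q'=1$ bound $\limsup_N\E L_{N,R}(x)^2$ uniformly in $R$. Letting $N$, $R$ and $K'$ tend to infinity in this order gives
\begin{equation}\label{eq:approx}
\lim_{R\to\infty}\limsup_{N\to\infty}\sup_{|x|\le K}\E\big|E_y[q\Lambda_\sigma]-q_N^*L_{N,R}(x)\big|=0 .
\end{equation}

\subsection{Paths and Cycles}

Take independent variables $\xi_\ell\sim\cN(0,v_\ell)$ for $\ell\ge1$ and $\Pi_k\sim\mathrm{Poisson}(\vartheta_k)$ for $k\ge3$, where
\[
v_\ell=\tfrac12d^\ell(\varphi^2,W^\ell\varphi^2),\qquad \vartheta_k=d^k\tr(W^k)/(2k).
\]
If $\Gamma$ has $n_\ell$ paths and $n_k'$ cycles of lengths $\ell$ and $k$, let $Y^\infty_\Gamma$ be the coefficient of $\prod z_\ell^{n_\ell}\prod u_k^{n_k'}$ in
\[
\mathcal G(z,u)=\prod_\ell e^{z_\ell\xi_\ell-v_\ell z_\ell^2/2}\prod_k(1+u_k)^{\Pi_k}e^{-\vartheta_ku_k}.
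\]
We claim that $(Y_\Gamma)\dto(Y_\Gamma^\infty)$ jointly.

In a mixed moment $\E[Y_{\Gamma_1}\cdots Y_{\Gamma_p}]$, a tuple $(F_1,\dots,F_p)$ contributes only if each edge of its union is covered at least twice. A component of the union with $n$ vertices and $l$ edges, containing $j$ of the paths, contributes $O(N^{n-l-j/2})$. For a tree $j\ge2$, and $j=2$ forces the two paths to coincide. For any other component the exponent is negative unless the component is a single cycle and $j=0$. The limit is therefore a sum over all ways of matching the paths in pairs and grouping the cycles in sets of size at least two. Members of a group come from different factors, and the weights are $v_\ell$ and $\vartheta_k$. The generating function of these sums is
\[
\exp\Big\{\sum_\ell v_\ell\sum_{i<i'}z^i_\ell z_\ell^{i'}+\sum_k\vartheta_k\sum_{J\subset[p],\,|J|\ge2}\ \prod_{i\in J}u_k^i\Big\}=\E\prod_{i=1}^p\mathcal G(z^i,u^i).
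\]
So all mixed moments converge. For connected $\Gamma$ the joint limit law is determined by its moments. Every other $Y_\Gamma^\infty$ is a polynomial in the connected ones. By convergence of moments, $Y_\Gamma$ equals the same polynomial in the connected $Y$'s up to $o_{L^2}(1)$. This proves the claim.

Since $dt^2\lambda=t<1$, we have $\sum t^{2\ell}v_\ell=v_W<\infty$ and $\sum t^{2k}\vartheta_k<\infty$. Hence $\xi=\sum t^\ell\xi_\ell$ and
\[
\log\mathcal W=\sum_k\big(\Pi_k\log(1+t^k)-\vartheta_kt^k\big)
\]
converge almost surely. The series $\sum_\Gamma t^{|\Gamma|}(\varrho x^2)^{j(\Gamma)}Y_\Gamma^\infty$ is the Hermite--Charlier expansion of $\mathcal W\exp\{\varrho\xi x^2-\varrho^2v_Wx^4/2\}$, and it converges in $L^2$ uniformly for $|x|\le K$.

Insert \eqref{eq:det} and \eqref{eq:approx} in \eqref{eq:HS}, and let $N$, $R$ and $K$ tend to infinity in this order. This gives the theorem, with $q_N$ a constant multiple of $q_N^*$. The convergence is joint in $h$ because $L_{N,R}$ does not depend on $h$. \qed

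\section{Proof of Theorem \ref{thm:Z} (3)}\label{app:sup}

In this appendix $W$ is irreducible and $\beta_N\to\beta>\beta_c$. Put
\[
b_N=\beta_N/d_N\to b,\qquad t_N=\tanh b_N,\qquad \tau=\tanh(2b_N),\qquad\Delta=\lim d_N\tau\le2\beta .
\]

\subsection{The Limiting Model}

For $g:[0,1]\to[0,1]$ define a field $\zeta[g]$ as follows. If $d=\infty$, let $\zeta[g]=\beta(g,m)$. If $d<\infty$, let $\zeta[g]=\sum_y\ath(tm_y)$, where $y$ runs over a Poisson process of intensity $d\,g$ and the $m_y$ are independent. Then $\tanh\zeta[W(x,\cdot)]$ has the law of $m_x$, and under a natural coupling
\begin{equation}\label{eq:rows}
\E|\zeta[g]-\zeta[g']|\le\beta\|g-g'\|_1 .
\end{equation}
Let $\nu$ be the Ising measure on the path $0,\dots,r$, with coupling $b$ and independent fields $\zeta[W(x_j,\cdot)]$. With $\omega^1,\omega^2$ two samples from $\nu$, put
\[
\chi_r=\Delta^r\int_{[0,1]^{r+1}}\prod_{j=1}^rW(x_{j-1},x_j)\ \E\,\nu^{\otimes2}(\omega^1=-\omega^2)\dd x .
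\]
For $d<\infty$ and $s\in[0,1]$, give the edges of the tree independent uniform marks. Let $\zeta_v^s$ be the largest solution of \eqref{eq:rec} when only edges with mark at most $s$ are kept, and put $m_x^s=\tanh\zeta_o^s$.

\begin{lemma}\label{lem:tree}
We have $\E m_x>0$ for almost every $x$, and $\chi_r\to0$. If $d=\infty$, the only maximizers of $\mathcal F_\beta$ in (F4) are $\pm m$. If $d<\infty$, then $m_x^s\uparrow m_x$ almost surely as $s\uparrow1$, for almost every $x$.
\end{lemma}

\begin{proof}
Let $d=\infty$, and let $u$ maximize $\mathcal F_\beta$. Then $u\ne0$ because $\beta\lambda>1$. The function $m'=|u|$ is also a maximizer, so $m'=\tanh(\beta Wm')$. By irreducibility, $0<m'\le m$ almost everywhere. Symmetry of $W$ gives $(m',\ath m)=(m,\ath m')$. This forces $m'=m$, since $\ath(z)/z$ is strictly increasing. Now $(u,Wu)=(m,Wm)$, and irreducibility gives $u=\pm m$.

Let $\rho$ be the norm of $\beta D^{1/2}WD^{1/2}$. There is a nonzero $g\ge0$ with $\beta Wg=\rho D^{-1}g$, and
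\[
\rho\,(g,D^{-1}m)=(g,\beta Wm)=(g,\ath m)<(g,D^{-1}m).
\]
So $\rho<1$, and $2\chi_r=(1,D(\beta WD)^r1)\to0$.

Now let $d<\infty$. Apply the lower bound of Lemma \ref{lem:paths} with a distant generation merged into one vertex. It shows that $\E m_x^s$ is at least the survival probability of the branching process with kernel $s\,d\,t\,W$. For $s$ close to $1$ we have $s\,d\,t\lambda>1$, so this probability is positive for almost every $x$ \cite[Theorem 6.1]{BJR}.

Give the root a uniform type. Let $(z_v)$ be either $(\zeta_v)$ or $(\lim_{s\uparrow1}\zeta^s_v)$. Both solve \eqref{eq:rec}. For $v$ in generation $|v|=r$ put
\[
c(v)=\sech^2(z_o)\prod_{v'\in(o,v]}f'(z_{v'}).
\]
Consider the Ising model $\nu$ on the path $[o,v]$, in which each vertex receives the field $\sum f(z_{v'})$ from its children off the path. Then $c(v)$ is the derivative of the root magnetization in the field at $v$, that is, the covariance of the two end spins. Given the set on which two samples disagree, their half-difference is a zero-field Ising model with coupling $2b$ on that set. Hence
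\begin{equation}\label{eq:cv}
c(v)=2\tanh(2b)^r\,\nu^{\otimes2}(\omega^1=-\omega^2).
\end{equation}
Let $\pi_r=\E\sum_{|v|=r}c(v)\delta_{\mathrm{type}(v)}$, with total mass $|\pi_r|$. For $z=\zeta$, Mecke's formula gives $|\pi_r|=2\chi_r$.

By \eqref{eq:cv} and (F2), giving $v$ one more child changes $c(v)$ by a factor in $[e^{-4b},e^{4b}]$. Hence, for any nonnegative function $\phi$ of the marked subtree of a vertex, Mecke's formula gives
\begin{equation}\label{eq:mecke}
\E\sum_{|v|=r}c(v)\sum_{v'\text{ child of }v}\phi(v')\asymp\iint W(x,y)\,\E_y[\phi]\dd y\,\pi_r(\mathrm dx).
\end{equation}
Here $\E_y$ refers to a root of type $y$, and the implied constants depend only on $b$ and $d$.

The derivative $f'(z)=t/(1+(1-t^2)\sinh^2z)$ is strictly decreasing on $[0,\infty)$, so $k(z)=f(z)-zf'(z)>0$ for $z>0$. By \eqref{eq:rec}, the sums $X_r=\sum_{|v|=r}c(v)z_v$ satisfy
\[
X_r-X_{r+1}=\sum_{|v|=r}c(v)\sum_{v'\text{ child of }v}k(z_{v'}).
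\]
Since $\E X_0<\infty$, \eqref{eq:mecke} shows that $\int g\dd\pi_r\to0$, where $g(x)=\int W(x,y)\E_y[k(z_o)]\dd y$ is positive almost everywhere. Also $c(v')\le c(v)$ for a child $v'$ of $v$, so by \eqref{eq:mecke} the measure $\pi_{r+1}$ has density at most $C|\pi_r|$. Choose $\delta>0$ such that $\{g<\delta\}$ has measure at most $1/(2C)$. Then
\[
|\pi_{r+1}|\le\tfrac12|\pi_r|+\delta^{-1}\int g\dd\pi_{r+1}.
\]
Thus $|\pi_r|\to0$, and in particular $\chi_r\to0$.

Finally take $z=\lim_{s\uparrow 1}\zeta^s\le\zeta$. Concavity of $f$ gives $\sech^2(z_o)(\zeta_o-z_o)\le\sum_{|v|=r}c(v)\zeta_v$. Since $\zeta_v$ is at most $b$ times the number of children of $v$, the right side has mean $O(|\pi_r|)$ by \eqref{eq:mecke}. So $z_o=\zeta_o$ almost surely.
\end{proof}

\subsection{Concentration Within a Phase}

Let $\hs$ be whichever of $\pm\sigma$ has positive sum, with ties broken by making the first spin positive. Then $\sigma$ is $\hs$ times an independent uniform sign. Put $\hat m_i=\la\hs_i\ra$.

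We write $X_N=o_e(1)$ if for each $\ep>0$ there is $c>0$ such that $\P(|X_N|>\ep)\le e^{-cN}$ for large $N$. By Markov's inequality, Gibbs averages of bounded $o_e(1)$ variables are $o_e(1)$.

\begin{lemma}\label{lem:pure}\
\begin{enumerate}
\item[(a)] For deterministic $g\in[0,1]^N$ and continuous $\phi$, $(g,\phi(\hat m))=\int g(x)\,\E\phi(m_x)\dd x+o_e(1)$.
\item[(b)] If $g\in[-1,1]^N$ is conditionally independent of $\sigma$ given $G_N$, then $(g,\hs-\hat m)=o_e(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find, for each $\delta>0$, a $G_N$-measurable vector $m^*$ which satisfies (a) for $1$-Lipschitz $\phi$, and (b), up to an extra error $O(\delta)$. Indeed, taking $g=\operatorname{sign}(\hat m-m^*)$ and averaging over $\sigma$ then gives $\|\hat m-m^*\|_1\le O(\delta)+o_e(1)$.

\smallskip
\emph{The case $d=\infty$.} Bernstein's inequality and a union bound give
\[
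\max_\sigma\big|S_N/(Nd_N)-\tfrac12(\sigma,W\sigma)\big|=o_e(1).
\]
By (F4) and Lemma \ref{lem:tree}, $\|W(\hs-m)\|_2=o_e(1)$. Let $\nu$ be the product measure proportional to $e^{N\beta(\sigma,Wm)}$. Its mean vector $m^*$ tends to $m$ in $L^1$, which gives (a).

The set $\mathcal E=\{\|W(\sigma-m)\|_2\le\delta\}$ has $\nu(\mathcal E)\to1$, and on it
\[
\tfrac12(\sigma,W\sigma)=(\sigma,Wm)-\tfrac12(m,Wm)+O(\delta).
\]
So, outside an exponentially unlikely set of graphs, $\mu(\mathcal E\cap\mathcal E')\le2e^{C\delta N}\nu(\mathcal E')$ for every $\mathcal E'$. Take $\mathcal E'=\{|(g,\sigma-m^*)|>\ep\}$, with $\delta$ small compared with $\ep^2$. Hoeffding's inequality gives (b).

\smallskip
\emph{The case $d<\infty$, Step 1: an upper bound.} Let $m_i^{(r)}$ be the mean of $\sigma_i$ when every vertex has field $1/r$ and all spins at distance at least $r$ from $i$ are fixed to $+1$. Its analogue $m_x^{(r)}$ on the tree decreases to $m_x$ as $r\to\infty$. By (F3), statement (a) holds with $m_i^{(r)}$ and $m_x^{(r)}$ in place of $\hat m_i$ and $m_x$. We take $m^*=(m_i^{(r)})$ with $r$ large.

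Let $g\in[0,1]^N$, and consider the Gibbs measure on any spanning subgraph of $G_N$. Switch on the field $g/r$ gradually and use (F1). This gives $\log\la e^{N(g,\sigma)/r}\ra\le N(g,m^{(r)})/r$, and hence
\begin{equation}\label{eq:upper}
\mu\big(|(g,\sigma)|>(g,m^{(r)})+\ep\big)\le2e^{-\ep N/r}.
\end{equation}

\emph{Step 2: a lower bound.} Put $\bar m(x)=\E m_x$, fix a small $\ep>0$, and let
\[
\Omega=\{\sigma:|(1,\sigma)|\le(1,\bar m)-\ep\}.
\]
We show that $\Omega$ is exponentially unlikely. Let $G^s$ keep each edge of $G_N$ independently with probability $s$, and put
\[
\Phi_\Omega(s)=\frac1N\E\log\sum_{\sigma\in\Omega}\prod_{e\in G^s}(1+t_N\sigma_e).
\]
Let $\Phi$ be the same quantity without the restriction to $\Omega$. Differentiating in the edge probabilities gives
\begin{equation}\label{eq:russo}
\Phi_\Omega'(s)=\frac{d_N}{2N^2}\sum_{i,j}W_{ij}\,\E\log\big(1+t_N\la\sigma_i\sigma_j\ra_{s,\Omega}\big)+O(1/N),
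\end{equation}
where the bracket is the Gibbs measure on $G^s$ conditioned on $\Omega$. The error accounts for the possibility that $ij\in G^s$. The same formula holds for $\Phi$, also with an external field. Define the nondecreasing function
\[
P(s)=\frac d2\iint W(x,y)\,\E\log(1+tm_x^sm_y^s)\dd x\dd y,
\]
with independent magnetizations. By Lemma \ref{lem:tree}, $P(s)\uparrow P(1)$. We need two claims.

\emph{Claim 1: $\liminf_N(\Phi(1)-\Phi(s))\ge(1-s)P(s)$.} Add a field $\eta>0$, which changes $\Phi$ by at most $\eta$. By (F1), at any density in $[s,1]$, $\la\sigma_i\sigma_j\ra$ is at least the product of the magnetizations of $i$ and $j$ in their $r$-balls in $G^s$ with free boundary. Let $N\to\infty$ using (F3), and then let $r\to\infty$. The limiting fields solve $z_v=\eta+\sum f(z_{v'})$ on the thinned tree.

This equation has only one nonnegative solution. Indeed, $f(z_v)\in[f(\eta),b]$ and $\sup_{z\ge\eta}zf'(z)/f(z)<1$, so the recursion contracts the sup-distance between the sequences $\log f(z_v)$. The unique solution dominates $\zeta^s$. Letting $\eta\to0$ proves the claim.

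\emph{Claim 2: there are $c,\delta>0$ such that, for large $N$ and all $s$, the bound $\Phi_\Omega(s)-\Phi(s)\ge-\delta$ implies $\Phi_\Omega'(s)\le P(1)-c$.} Otherwise there are $s_N$ such that, along a subsequence,
\[
\Phi_\Omega(s_N)-\Phi(s_N)\to0\qquad\text{and}\qquad\liminf\Phi'_\Omega(s_N)\ge P(1).
\]
Then $N^{-1}\log\mu(\Omega)\to0$ in probability on $G^{s_N}$. So the events in \eqref{eq:upper} still have vanishing probability when $\sigma$ is drawn from $\la\cdot\ra_{s_N,\Omega}$.

Fix $r$. Pass to a subsequence along which the empirical measure of $(i/N,m_i^{(r)},\sigma_i)$ converges in law. Under the limiting random measure, the first two coordinates $(x,z)$ are distributed as $(x,m_x^{(r)})$ with $x$ uniform. Let $u(x,z)$ be the conditional mean of the third coordinate. Applying \eqref{eq:upper} to a countable dense set of continuous functions of $(x,z)$ gives $|u(x,z)|\le z$.

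In \eqref{eq:russo}, bound the logarithm by its tangent at $m_i^{(r)}m_j^{(r)}$. The resulting expression is linear in the Gibbs measure. It passes to the limit, as one sees by approximating $W$ in $L^1$ by continuous functions. If $|u|\le z\le 1$ and $|u'|\le z'\le1$, then
\[
\frac{t(uu'-zz')}{1+tzz'}\le\frac t2(uu'-zz').
\]
Put $\bar m_r(x)=\E m_x^{(r)}$, and let $P_r$ be $P(1)$ with $m^{(r)}$ in place of $m$. We conclude that
\[
P(1)\le P_r-\frac{d\,t}4\,\inf_{\bar u}\big[(\bar m_r,W\bar m_r)-(\bar u,W\bar u)\big],
\]
where the infimum is over functions with $|\bar u|\le\bar m_r$ and $|(1,\bar u)|\le(1,\bar m)-\ep$.

Since $P_r\to P(1)$, the infimum tends to zero as $r\to\infty$. A weak limit $\bar u$ of near-minimizers satisfies $|\bar u|\le\bar m$ and $(\bar u,W\bar u)=(\bar m,W\bar m)$. Irreducibility and $\bar m>0$ force $\bar u=\pm\bar m$, which violates the constraint on $(1,\bar u)$. This proves Claim 2.

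Now suppose that $\Phi_\Omega(1)-\Phi(1)\to0$ along a subsequence. The functions $\Phi_\Omega-\Phi$ are nonpositive and uniformly Lipschitz. So we can fix $s<1$ such that Claim 2 eventually applies throughout $[s,1]$, and $P(s)>P(1)-c/2$. The two claims give
\[
\Phi_\Omega(1)-\Phi(1)\le-(1-s)c/2+o(1),
\]
a contradiction. Therefore $\E\log\mu(\Omega)\le-cN$ for large $N$. By (F2) and (F3), $\Omega$ is exponentially unlikely.

\emph{Step 3: conclusion.} Step 2 gives $(1,\hs-m^*)\ge-\delta-o_e(1)$ when $r$ is large. For $g\in[0,1]^N$, \eqref{eq:upper} bounds both $(g,\hs-m^*)$ and $(1-g,\hs-m^*)$ above by $o_e(1)$. Hence $|(g,\hs-m^*)|\le\delta+o_e(1)$. For general $g$, treat the positive and negative parts separately.
\end{proof}

\subsection{The Cavity Step}

Let $L=\lfloor\log^2N\rfloor$. Take $B\subset V\subset[N]$, with $|B|$ fixed and $|V|\le L+1$, and a graph $\Gamma$ on $B$. Let $\la\cdot\ra'$ be the Gibbs average on $G_N-V$, and let $\E_B$ average over the edges between $B$ and $V^c$. For $\omega\in\{-1,1\}^B$ and $\sigma\in\{-1,1\}^{V^c}$ put
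\[
z_\omega(\sigma)=\exp\Big\{b_N\sum_{e\in\Gamma}\omega_e+b_N\sum_{i\in B}\sum_{j\notin V}A_{ij}\omega_i\sigma_j\Big\},
\]
\[
z_B=\sum_\omega z_\omega,\qquad n_B=\sum_\omega z_\omega(\hs^1)z_{-\omega}(\hs^2),
\]
where the replicas are taken on $G_N-V$. Let $\nu_B$ be the Ising measure on $\Gamma$ with coupling $b$ and independent fields $\zeta[W_{i\cdot}]$, and put $\alpha_B=\E\,\nu_B^{\otimes2}(\omega^1=-\omega^2)$.

\begin{lemma}\label{lem:cavity}
Uniformly in $V$, $B$ and $\Gamma$:
\begin{enumerate}
\item[(a)] the laws of the vectors $(\la z_\omega(\hs)\ra'/\la z_B\ra')_\omega$ and $(\nu_B(\omega))_\omega$ are at Prokhorov distance $o(1)$;
\item[(b)] $\E_B[n_B/(\la z_B\ra')^2]$ is bounded by a constant and equals $\alpha_B+o_e(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Setting the rows and columns in $V$ to zero preserves Assumption \ref{ass}. So Lemma \ref{lem:pure} applies to $G_N-V$ along any sequence of choices, which gives uniformity. The resulting isolated spins affect the choice of sign in $\hs$ only with exponentially small probability. Also $z_B\ge1$, and $\E_B\max_\sigma z_B^p\le C_p$ for every $p$, since $d_N(e^{pb_N}-1)$ is bounded. This gives boundedness and uniform integrability.

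Let $d=\infty$. For fixed $\sigma$, the field $b_N\sum_jA_{ij}\sigma_j$ has mean $\beta_N(W_{i\cdot},\sigma)$ and variance $O(1/d_N)$. By Lemma \ref{lem:pure}, $(W_{i\cdot},\hs-m)=o_e(1)$. Hence
\[
\E_B\big|z_\omega(\hs)-e^{\sum_{i\in B}\omega_i\zeta[W_{i\cdot}]}\big|^2=o_e(1),
\]
and the same holds after Gibbs averaging. Both claims follow.

Let $d<\infty$. At an arbitrarily small cost, assume that at most $K$ edges leave $B$. Their numbers are then asymptotically Poisson. So $\E_B$ becomes, up to $o(1)$, a finite combination with bounded coefficients of averages
\[
N^{-k}\sum_{j_1,\dots,j_k}W_{i_1j_1}\cdots W_{i_kj_k}(\,\cdot\,)
\]
over the endpoints, in which repeated endpoints are negligible. Each $z_\omega$ is a multilinear function of $\sigma_{j_1},\dots,\sigma_{j_k}$. By Lemma \ref{lem:pure} (b),
\[
N^{-k}\sum_{j_1,\dots,j_k}\Big(\Big\la\prod_l\hs_{j_l}\Big\ra'-\prod_l\hat m_{j_l}\Big)^2=\big\la(\hs^1,\hs^2)^k-2(\hs^1,\hat m)^k+(\hat m,\hat m)^k\big\ra'=o_e(1).
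\]
We may thus replace $\la z_\omega(\hs)\ra'$ by the value of this multilinear function at $\hat m$.

What remains is the integral of a continuous function against a product of the measures $N^{-1}\sum_jW_{ij}\delta_{(\hat m_j,\hs_j^1,\hs_j^2)}$. By Lemma \ref{lem:pure}, each of these is weakly within $o_e(1)$ of
\[
\int W_{i\cdot}(y)\,\mathrm{Law}(m_y,s^1,s^2)\dd y,
\]
where, given $m_y$, the signs $s^1,s^2$ are independent with mean $m_y$. Integrate out these signs. A neighbor of $i$ of type $y$ then contributes the factor $\cosh(b)(1+t\omega_im_y)$ in each replica, in both numerator and denominator. This factor is proportional to $e^{\omega_i\ath(tm_y)}$, which proves (a) and (b).
\end{proof}

The sign defining $\hs$ on $G_N$ can be read from the spins in $V^c$, unless $|\sum_i\sigma_i|\le|V|$. This exception is exponentially unlikely. By (F2), it remains so after any change of $O(L^2)$ edges. Taking $V=B$ in (a) therefore gives:
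\begin{equation}\label{eq:local}
\text{given $\Gamma\subset G_N$, the Gibbs law of $(\hs_i)_{i\in B}$ is asymptotically distributed as $\nu_B$.}
\end{equation}
Further edges inside $B$ do not matter here. They are unlikely if $d<\infty$, and have vanishing coupling if $d=\infty$.

\subsection{Decay of Disagreement Paths}

Let $\cD=\{i:\hs_i^1\ne\hs_i^2\}$. Let $P_r(i,k)$ be $\tau^r$ times the number of self-avoiding paths of length $r$ from $i$ to $k$ in $G_N[\cD]$.

\begin{lemma}\label{lem:decay}
There are $C<\infty$ and $\rho<1$ such that, for large $N$ and all $r\le L$,
\[
\E\sum_{i,k}\deg(i)\deg(k)\la P_r(i,k)\ra\le CNd_N^2\rho^r .
\]
\end{lemma}

\begin{proof}
Condition on the presence in $G_N$ of a path $\gamma$ of length $r$ from $i$ to $k$. Then $\deg(i)\deg(k)$ has mean $O(d_N^2)$. Conditioning on two more edges changes the probability of $\{\gamma\subset\cD\}$ by a factor of at most $e^{8b_N}$. It therefore suffices to prove that
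\begin{equation}\label{eq:goal}
\sum_{|\gamma|=r}\P(\gamma\subset\cD\mid\gamma\subset G_N)\prod_{e\in\gamma}\tau p_e\le CN\rho^r .
\end{equation}

Fix $R$, and assume $n=\lfloor(r+1)/R\rfloor\ge1$, since bounded $r$ is trivial. Let $V$ consist of the first $nR$ vertices of $\gamma$, cut into $n$ consecutive blocks $B$ of size $R$. Form $G^*$ from an unconditioned copy of $G_N$ by replacing the graph on $V$ with the $n$ disjoint paths on the blocks. The graphs $G^*$ and $G_N\cup\gamma$ differ in at most $n+R+e(V)$ edges, where $e(V)$ is the number of edges of $G_N[V]$. This number is independent of $G^*$, and $\E e^{4b_Ne(V)}\le e^{CL^2/N}$. By (F2),
\[
\P(\gamma\subset\cD\mid\gamma\subset G_N)\le C_Re^{4b_Nn}\,\P_{G^*}(V\subset\cD).
\]

Read the signs of the replicas from $V^c$, at an exponentially small cost. The Gibbs probability of $\{V\subset\cD\}$ on $G^*$ is then
\[
\frac{\la\prod_Bn_B\ra'}{(\la\prod_Bz_B\ra')^2}\le\Big\la\prod_B\frac{n_B}{(\la z_B\ra')^2}\Big\ra'.
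\]
The inequality follows from (F1), because each $z_B$ is a polynomial in $\sigma$ with nonnegative coefficients. Given $G_N-V$ and the two replicas on it, the factors on the right are independent. Lemma \ref{lem:cavity} (b) now gives, for every $\ep>0$ and large $N$,
\[
\P_{G^*}(V\subset\cD)\le\prod_B(\alpha_B+\ep)+C^Le^{-cN}\le\prod_B(\alpha_B+2\ep).
\]

In \eqref{eq:goal}, bound $\tau p_e$ by $(\Delta+1)/N$ for every edge not inside a block, and sum over the blocks separately. By \eqref{eq:rows} and $\|W_N-W\|_1\to0$, the sum over ordered blocks satisfies
\[
\frac1N\sum_B\alpha_B\prod_{e\in B}\tau p_e\to\chi_{R-1}.
\]
The left side of \eqref{eq:goal} is therefore at most
\[
C_RN\Big[(\Delta+1)e^{4b}\big(\chi_{R-1}+2\ep\Delta^{R-1}\big)+o(1)\Big]^n .
\]
By Lemma \ref{lem:tree}, we can choose $R$, and then $\ep$, so that the bracket is at most $1/2$.
\end{proof}

\subsection{Convergence of the Specific Heat}

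Put $\sigma^\pm=(\sigma^1\pm\sigma^2)/2$. Then $S_N(\sigma^1)-S_N(\sigma^2)=2(\sigma^+)^\top A\sigma^-$, so
\[
d_N^2\psi_N''(\beta_N)=2\big\la((\sigma^+)^\top A\sigma^-)^2\big\ra .
\]
Also $S_N(\sigma^1)+S_N(\sigma^2)=2S_N(\sigma^+)+2S_N(\sigma^-)$. So, given $\sigma^+$, the vector $\sigma^-$ is a zero-field Ising model with coupling $2b_N$ on $\{\sigma^+=0\}$. Let $C(i,k)$ be its two-point function, extended by zero. The conditional mean of $((\sigma^+)^\top A\sigma^-)^2$ is
\[
\Theta=\sum_{j,i,k,l}A_{ji}A_{kl}\,\sigma_j^+\sigma_l^+\,C(i,k).
\]

Use this identity on the $\sigma^+$-measurable event $\{(\sigma^1,\sigma^2)>0\}$. By Lemma \ref{lem:pure}, $(\hs^1,\hs^2)=\int\E m_x^2\dd x+o_e(1)$, and the integral is positive. Up to an exponentially small probability, the event therefore says that the two replicas have the same global sign. That event is independent of $(\hs^1,\hs^2)$, and both integrands are invariant under flipping both replicas. Consequently
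\[
d_N^2\psi_N''(\beta_N)=2\la\Theta\ra+o_{L^1}(1),
\]
where from now on $\sigma^+$ and $\Theta$ are computed from $\hs^1,\hs^2$.

Fix $R$ and keep each edge of $G_N$ with probability $\tau$. Let $n_{ik}$ count the retained self-avoiding paths of length at most $R$ from $i$ to $k$. Lemma \ref{lem:paths} and Bonferroni's inequality give
\[
-\E\Big[\binom{n_{ik}}2\,\Big|\,G_N\Big]\le C(i,k)-\sum_{r\le R}P_r(i,k)\le\sum_{R<r<L}P_r(i,k)+\sum_{k'}P_L(i,k').
\]
Multiply by $\deg(i)\deg(k)/(Nd_N^2)$, sum over $i,k$, and take expectations. On the left, the union of two distinct paths with the same ends has at least as many edges as vertices, and $\tau p_e=O(1/N)$. So the left side gives $O_R(1/N)$. By Lemma \ref{lem:decay}, the right side gives $O(\rho^R+N^3\rho^L)$. Hence
\begin{equation}\label{eq:trunc}
\limsup_{N\to\infty}\E\Big|\frac{\psi_N''(\beta_N)}N-\sum_{r\le R}\Theta_r\Big|\le C\rho^R,\qquad \Theta_r=\frac2{Nd_N^2}\sum_{j,i,k,l}A_{ji}A_{kl}\la\sigma_j^+\sigma_l^+P_r(i,k)\ra .
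\end{equation}

We show that each $\Theta_r$ converges in $L^1$ to a constant $I^{(r)}$. Terms in which $j$ or $l$ lies on the path from $i$ to $k$ vanish, because $\sigma^+=0$ on $\cD$. Terms with $j=l$ and $r\ge1$ close a cycle and contribute $O(1/N)$ in mean. The rest is a normalized sum over paths of $G_N$ with $r+2$ edges, together with a sum over single edges when $r=0$. Each summand is a bounded continuous function of the Gibbs law of $\hs$ on the path.

The mean of this sum converges by \eqref{eq:local} and \eqref{eq:rows}. Its variance tends to zero. Indeed, for two disjoint paths $\nu_B$ is the product of two independent random measures, while intersecting pairs of paths contribute $O(1/N)$.

By \eqref{eq:trunc}, $\psi_N''(\beta_N)/N\to I(\beta):=\sum_rI^{(r)}$ in $L^1$. As $\beta_N\to\beta$ was arbitrary, $I$ is continuous and the convergence is locally uniform. Applying \eqref{eq:local} to a single edge gives $\E\psi_N'(\beta)/N\to U(\beta)$. Thus $I=U'$.

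It remains to check positivity. If $d=\infty$, then $\nu_B$ is a product measure and $\Delta=2\beta$, so $I^{(r)}=(Wm,D(\beta WD)^rWm)>0$. Summing gives \eqref{eq:Iinf}. If $d<\infty$, then (F1) and conditioning on all spins but one give
\[
\Var(S_N\mid G_N)\ge\sum_{e\in G_N}\Var(\sigma_e\mid G_N)\ge\frac12\sum_i\deg(i)\sech^2(b_N\deg(i)).
\]
By (F3), the right side has mean at least $cN$. \qed

\section{Proofs of Theorems \ref{thm:mle}, \ref{thm:simple}, \ref{thm:exp} and \ref{thm:H}}\label{app:stat}

Put $\Psi_N(h)=\psi_N(\beta_N+h\ep_N)-h\ep_Nc_N$ and fix $h_*\in\cH$. We first check that, in finite-dimensional distributions on $\cH$,
\begin{equation}\label{eq:Psi}
\Psi_N-\Psi_N(h_*)\dto\Psi-\Psi(h_*).
\end{equation}
In the supercritical regime this follows by integrating Theorem \ref{thm:Z} (3) twice.

In the other two regimes write $\psi_N(\beta)=e_N\log\cosh(\beta/d_N)+\log\tilde Z_N(\beta)$. The first term has derivative $c_N$ at $\beta_N$. Since $e_N=(1+o_P(1))Nd_Nw/2$, its second derivative is $(I_0+o_P(1))/\theta_N$ throughout the window. In the critical regime, \eqref{eq:Psi} then follows from Theorem \ref{thm:Z} (2), because $\mathcal W$ cancels. In the subcritical regime, $\kappa_N$ is $1$-Lipschitz. So Theorem \ref{thm:Z} (1) bounds the mean variation of $\log\tilde Z_N$ over the window by $C\sqrt{\theta_N}/(1-\kappa_N(\beta_N))\to0$.

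\subsection{Proofs of Theorems \ref{thm:H} and \ref{thm:mle}}

By Skorokhod's theorem, we may assume that \eqref{eq:Psi} holds almost surely at all rational $h$. By convexity it then holds locally uniformly, together with first derivatives. We have
\[
\E_{\beta_N+h_N\ep_N}[e^{uT_N}\mid G_N]=e^{\Psi_N(h_N+u)-\Psi_N(h_N)}.
\]
For small $|u|$, this tends to the moment generating function of $V_h$ given $\Psi$. Hence $T_N\dto V_h$, jointly with $\Psi_N-\Psi_N(h_*)$ and $\Psi_N'$. This proves Theorem \ref{thm:H}.

The likelihood equation is $\Psi_N'((\hat\beta_N-\beta_N)/\ep_N)=T_N$. The function $\Psi'$ is continuous and strictly increasing. Its range is $\R$, except in the critical regime with $\varsigma=0$, where its range is $(0,\infty)$ and $V_h>0$ almost surely. So the equation has a solution with probability tending to one, and Theorem \ref{thm:mle} follows by inversion. In the Gaussian regimes this also gives
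\begin{equation}\label{eq:lin}
(\hat\beta_N-\beta_N)/\ep_N=T_N/I+o_P(1).
\end{equation}

\subsection{Proof of Theorem \ref{thm:simple}}

By the definition of $T_N$,
\[
\frac{\tilde\beta_N-d_Nt_N(\beta_N)}{\sqrt{\theta_N}}=\frac{Nd_N}{e_N}T_N=\frac2wT_N+o_P(1).
\]
The mean value theorem gives $(\check\beta_N-\beta_N)/\sqrt{\theta_N}=T_N/I_0+o_P(1)$. Part (1) follows from \eqref{eq:lin} and from $d_N^2\cosh^2(\check\beta_N/d_N)/(e_N\theta_N)\to1/I_0$ in probability.

For (2), if $d=\infty$, then
\[
\frac{d_Nt_N(\beta)-\beta}{\sqrt{\theta_N}}\sim-\frac{\beta^3}{3N^2\theta_N^{5/2}}.
\]
If $d<\infty$, then $c=0$ and $d_Nt_N(\beta)-\beta$ has a negative limit. \qed

\subsection{Proof of Theorem \ref{thm:exp}}

The likelihood ratio between the local parameters $h$ and $h_0$ is
\[
\exp\{(h-h_0)T_N-\Psi_N(h)+\Psi_N(h_0)\}.
\]
Under $h_0$ it converges, jointly in $h$, to $\exp\{(h-h_0)V_{h_0}-\Psi(h)+\Psi(h_0)\}$. This is the likelihood ratio of the stated limit experiment. In the Gaussian regimes we thus have local asymptotic normality, and the lower bound is the H\'ajek--Le Cam theorem \cite[Theorem 3.11.5]{vdVW}. Attainment follows from Theorems \ref{thm:mle} and \ref{thm:simple} (1). \qed

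\section{Additional Technical Results}\label{app:tools}

We use four standard facts.
\begin{enumerate}
\item[(F1)] (Griffiths' inequalities, see \cite[Chapter 3]{FV}.) With nonnegative couplings and fields, $\la\sigma_B\sigma_{B'}\ra\ge\la\sigma_B\ra\la\sigma_{B'}\ra$ and $\la\sigma_B\ra\ge0$. In particular, $\la\sigma_B\ra$ is nondecreasing in every coupling and field.

\item[(F2)] Adding or deleting an edge with coupling $b$, or changing one field by at most $b$, changes the probability of each configuration by a factor in $[e^{-2b},e^{2b}]$.

\item[(F3)] Let $d<\infty$. If $X(G_N)$ changes by at most $C$ when one edge is toggled, then $(X-\E X)/N=o_e(1)$. This is Freedman's inequality for the edge exposure martingale, whose conditional variances sum to $O(N)$.

The $r$-ball of the vertex $\lceil Nx\rceil$ can be coupled with that of the tree with root type $x$, with a failure probability whose integral over $x$ tends to zero. The same holds for two roots and two independent trees; see \cite{BJR}. Weighted averages of a bounded function of the $r$-ball therefore equal their tree values up to $o_e(1)$. To see this, apply the concentration bound to the sum over balls with all degrees at most $K$, and to the number of such balls, and let $K\to\infty$.

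\item[(F4)] Give $\{u:\|u\|_\infty\le1\}$ the weak $L^2$ topology. This space is compact, and $u\mapsto Wu$ is continuous from it into $L^2$ with the norm topology. Uniform signs satisfy a large deviation principle on it, with rate $\int J(u)$, where $J(z)=\int_0^z\ath$ (see \cite{EE}). Note that $J(z)>z^2/2$ for $z\neq0$. Put
\[
\mathcal F_\beta(u)=\frac\beta2(u,Wu)-\int_0^1J(u).
\]
By Varadhan's lemma, for closed $\mathcal C$,
\[
\limsup_{N\to\infty}\frac1N\log\Big(2^{-N}\sum_{\sigma\in\mathcal C}e^{N\beta(\sigma,W\sigma)/2}\Big)\le\max_{\mathcal C}\mathcal F_\beta .
\]
For the whole space, the limit exists and equality holds.
\end{enumerate}

The next lemma combines the bounds of Fortuin and of Fisher \cite{Fis}.

\begin{lemma}\label{lem:paths}
Consider the zero-field Ising model with coupling $b$ on a finite graph $G$, and let $t=\tanh b$. Let $n_r(i,k)$ count the self-avoiding paths of length $r$ from $i$ to $k$, and let $P_t$ be bond percolation with parameter $t$. For every $L\ge1$,
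\[
P_t(i\leftrightarrow k)\le\la\sigma_i\sigma_k\ra\le\sum_{r<L}t^rn_r(i,k)+t^L\sum_{k'}n_L(i,k').
\]
\end{lemma}

\begin{proof}
The two-point function is a connection probability in the random-cluster model with $p=1-e^{-2b}$ and $q=2$. That model dominates percolation with parameter $p/(2-p)=t$ \cite[Chapters 1 and 3]{Gri}. This gives the lower bound, also for multigraphs.

For $i\ne k$, $\la\sigma_i\sigma_k\ra$ is the mean of $\sigma_k$ on $G-i$ with field $b$ at each neighbor of $i$. By the GHS inequality \cite{GHS}, all second derivatives of this mean in the nonnegative fields are nonpositive. It vanishes at zero field, so it is subadditive in the fields. Hence
\[
\la\sigma_i\sigma_k\ra_G\le t\sum_{j\sim i}\la\sigma_j\sigma_k\ra_{G-i}.
\]
Iterate $L$ times, and bound the remaining correlations by $1$.
\end{proof}

\begin{lemma}\label{lem:quad}
Let $\bar\sigma$ be the centered version of a vector of independent signs. Let $Q$ be symmetric, with $|Q_{ij}|\le C_0/N$ and largest eigenvalue at most $1-\delta$. There is $C=C(C_0,\delta)$ such that, for all $r\in\R^N$,
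\[
\E\exp\{\tfrac12(\bar\sigma+r)^\top Q(\bar\sigma+r)\}\le Ce^{C|r|^2}.
\]
\end{lemma}

\begin{proof}
Let $Q_1$ and $Q_2$ be the spectral parts of $Q$ on $(\eta,\infty)$ and $[-\eta,\eta]$. The remaining part is negative semidefinite. Choose $p>1$ with $p(1-\delta)<1$, and $p'$ with $1/p+2/p'=1$.

Hoeffding's lemma gives $\E e^{z^\top\bar\sigma}\le e^{|z|^2/2}$, so $\E e^{p'\bar\sigma^\top Qr}\le e^{C|r|^2}$. Averaging the same bound over a Gaussian vector $z$ gives
\[
\E e^{p\bar\sigma^\top Q_1\bar\sigma/2}\le\det(\mathrm{Id}-pQ_1)^{-1/2}.
\]
This is bounded, because $Q_1$ has rank at most $C_0^2/\eta^2$.

Finally, the mean of $\bar\sigma^\top Q_2\bar\sigma$ is at most $\sum_i|(Q_2)_{ii}|\le C_0+C_0^2/\eta$. The Frobenius norm of $Q_2$ is at most $C_0$, and its operator norm is at most $\eta$. For small $\eta$, the Hanson--Wright inequality \cite{RV} therefore bounds $\E e^{p'\bar\sigma^\top Q_2\bar\sigma/2}$. H\"older's inequality and $r^\top Qr\le|r|^2$ complete the proof.
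\end{proof}

\end{document}
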